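# Counting on fractals: the number of self-avoiding walks on critical percolation clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number $C_N$ of $N$-step self-avoiding walks on the incipient percolation cluster by rigorous methods. Its disorder average is expressed exactly through the percolation capacity of an ordinary self-avoiding walk. In every dimension the connectivity constant is $p_cz$, on both the cluster and its backbone, and disorder multiplies the count on the cluster by at least a positive power of $N$. The entropic exponent is 2 on the cluster for $d\ge11$, but 1 on the backbone for large $d$. Under stated scaling hypotheses we derive $\gamma^{p_c}=\gamma+\nu(d-d_F)$ in low dimensions. On a single cluster, we prove that no entropic exponent exists in any dimension.

## 1. Introduction

The self-avoiding walk (SAW) is the standard lattice model of a polymer in a good solvent [1]. On a regular lattice, the number $c_N$ of $N$-step walks and their size are expected to follow

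$$c_N\sim z^NN^{\gamma-1},\qquad \langle R^2\rangle\sim N^{2\nu},$$

where $z=\lim c_N^{1/N}$. A porous medium is modelled by keeping each bond or site with probability $p$. If all clusters are admitted, the mean number of walks is simply $p^Nc_N$. The problem is harder when $p=p_c$ and the walk starts on the incipient infinite cluster, a fractal of dimension $d_F$. The disorder average is then usually fitted to

$$\overline{C_N}\sim (z^{p_c})^NN^{\gamma^{p_c}-1}.\tag{1}$$

There is no agreement on this law. Lyklema and Kremer [2] argued that $\gamma^{p_c}=\gamma$. Blavatska and Janke [3] simulated walks on the backbone and found $z^{p_c}\approx p_cz$, with $\gamma^{p_c}=1.350(8),\,1.269(8),\,1.250(8)$ in $d=2,3,4$. They took the cluster and the backbone to have the same statistics, and stated that $\gamma^{p_c}=1$ for $d\ge6$.

Fricke and Janke [4] later enumerated much longer walks in $d=3$. They rejected the value $p_cz=1.45958(2)$, inferred $z^{p_c}<1.440(4)$ and $\gamma^{p_c}>1.9(1)$, and questioned (1) itself. Like Rintoul et al. [5], they observed large fluctuations of $\ln C_N$. Rigorous work has mainly concerned $p>p_c$, where Lacoin [6] showed that typical and mean growth rates differ in the plane.

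In this paper we determine $z^{p_c}$ exactly, reduce $\gamma^{p_c}$ to exponents of the two pure problems, and prove that the analogue of (1) fails on individual clusters. Section 2 defines the ensemble. Section 3 treats the disorder average and Section 4 a single cluster. Section 5 concludes, and two technical arguments are given in the appendices.

## 2. Construction of the incipient cluster

We consider bond percolation on $\mathbb Z^d$, $d\ge2$, at $p_c$. Let $|x|$ be the maximum norm and $\Lambda_r=\{|x|\le r\}$. Put

$$\tau(x)=\mathbb P(0\leftrightarrow x),\qquad \pi(r)=\mathbb P(0\leftrightarrow\partial\Lambda_r).$$

The symbols $\lesssim$ and $\asymp$ hide constants depending only on the lattice. We use the Harris and BK inequalities, and in the plane the Russo–Seymour–Welsh (RSW) bounds [7]. We also use that, for some $\alpha\in(0,1]$,

$$\pi(r)\lesssim r^{-\alpha}.\tag{2}$$

This is classical for $d=2$ and known for $d\ge11$ [8, 9]. For $3\le d\le10$ it is Theorem 1 of Feng's preprint [10].

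To select large clusters without breaking translation invariance, we use a ghost field. Each vertex is independently a *sink* with probability $h$. Let $\mathcal S$ be the set of sinks, and put

$$M=\mathbb P(0\leftrightarrow\mathcal S),\qquad \mathbb P_h=\mathbb P(\,\cdot\mid0\leftrightarrow\mathcal S).$$

As $h\to0$ we have $M\to0$ by (2). Also $M/h\to\infty$, because the mean cluster size is infinite at $p_c$. Hence *the event that a fixed finite set contains a sink has probability $o(M)$*.

The *backbone* consists of the vertices on open self-avoiding paths from $0$ to $\mathcal S$. Let $C_N$ count the open $N$-step SAWs from $0$, and let $C_N^B$ count those inside the backbone. An overline denotes the limit of the $\mathbb P_h$-average as $h\to0$, and $\mathbb P^*$ is the limiting law of the bonds. All limits are taken along a sequence on which the countably many bounded quantities below converge. The results hold for every such sequence.

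## 3. The disorder-averaged number of walks

### 3.1. The method

For a finite nonempty set $A$, define its capacity and a pair function by

$$\kappa(A)=\lim_{h\to0}\frac{\mathbb P(A\leftrightarrow\mathcal S)}{M},\qquad 
g(x)=\lim_{h\to0}\frac{\mathbb P(0\leftrightarrow\mathcal S,\ x\leftrightarrow\mathcal S)}{M}.$$

This is a ghost-field version of the capacity introduced in high dimensions by Asselah, Schapira and Sousi [11]. It increases with $A$, and $1\le\kappa(A)\le|A|$.

Let $\omega$ be an $N$-step SAW from $0$, identified with its vertex set. Given that $\omega$ is open, $0\leftrightarrow\mathcal S$ is equivalent to $\omega\leftrightarrow\mathcal S$. The latter event does not depend on the bonds of $\omega$. Summing over $\omega$ gives

$$\overline{C_N}=p_c^N\,c_N\,\langle\kappa(\omega)\rangle,\tag{3}$$

where $\langle\cdot\rangle$ is the uniform average over SAWs on the *undiluted* lattice. It remains to estimate capacities.

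**Lemma 1.**

(a) With $\Sigma=\sum_{x,y\in A}\tau(x-y)$, we have $\kappa(A)\ge|A|/(12d\sqrt\Sigma)$.

(b) We have $\kappa(A)\ge|A|^2/\sum_{x,y\in A}g(x-y)$. Moreover,
$$g(x)\le(\tau*\tau)(x),\qquad g(x)\le\pi(\lfloor|x|/2\rfloor)^2\,\kappa(\Lambda_{2|x|}).$$

(c) If $d=2$, and $A\ni0$ is connected with $r=\max_{x\in A}|x|$, then $\kappa(A)\asymp1/\pi(r)$.

*Proof.* Let $Y$ count the vertices of $A$ connected to $\mathcal S$, so that $\mathbb EY=|A|M$.

(a) We adapt Hutchcroft's tree-splitting argument [12]. Put $m=\lceil\sqrt{2\Sigma}\rceil\le3\sqrt\Sigma$. Let $H$ be the event that some cluster contains at least $m$ vertices of $A$. Markov's inequality for the number of connected pairs gives $\mathbb P(H)\le1/2$. Let $D$ be the event that two different clusters meet both $A$ and $\mathcal S$. By BK, $\mathbb P(D)\le|A|^2M^2$.

Suppose that $D$ fails and $Y>2dmk$. Take a finite open tree, rooted at a sink, containing these $Y$ vertices. Choose a deepest vertex whose descendant subtree contains at least $m$ of them. That subtree contains at most $1+2d(m-1)\le2dm$ of them.

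Remove this subtree and repeat, for a total of $k$ removals. Some vertex of $A$ is still joined to the root. Thus $k$ copies of $H$ and the event $\{Y\ge1\}$ occur disjointly, and BK gives

$$\mathbb P(Y>2dmk,\ D^c)\le2^{-k}\,\mathbb P(Y\ge1).$$

Summing over $k\ge0$ yields $|A|M\le|A|^3M^2+4dm\,\mathbb P(Y\ge1)$. Divide by $M$ and let $h\to0$.

(b) The first bound is $\mathbb P(Y\ge1)\ge(\mathbb EY)^2/\mathbb EY^2$.

If $0$ and $x$ reach sinks in different clusters, the probability is at most $M^2$. If they lie in the same cluster, some vertex is joined disjointly to $0$, $x$ and $\mathcal S$. BK then gives $g\le\tau*\tau$.

For the last bound, discard the event that $\Lambda_{2|x|}$ contains a sink. Each of $0$ and $x$ must then be connected to distance $\lfloor|x|/2\rfloor$, and $\Lambda_{2|x|}$ must be connected to a sink. These three events use disjoint sets of bonds.

(c) We may assume $r\ge2$. By RSW, an open circuit in $\Lambda_{2r}\setminus\Lambda_r$ surrounds $\Lambda_r$ with probability bounded below, and $\pi(2r)\asymp\pi(r)$. Such a circuit joins a path from $0$ to $\partial\Lambda_{2r}$ to any path from $\Lambda_r$ to $\mathcal S\setminus\Lambda_{2r}$. Harris' inequality therefore gives $\pi(r)\kappa(\Lambda_r)\lesssim1$, which proves the upper bound.

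Put $s=\lfloor r/2\rfloor$. Every circuit around $\Lambda_s$ in $\Lambda_{2s}$ meets $A$, so the same argument gives $\kappa(A)\gtrsim\kappa(\Lambda_s)$. Independence of the bonds inside and outside $\Lambda_s$ gives $\pi(s)\kappa(\Lambda_s)\ge1$. ∎

### 3.2. Results

We begin with the statements valid in every dimension.

**Theorem 1.** For every $d\ge2$,

$$\lim_{N\to\infty}\overline{C_N}^{\,1/N}=\lim_{N\to\infty}\overline{C_N^B}^{\,1/N}=p_cz,\tag{4}$$

$$N^{\alpha/(2d)}\lesssim\frac{\overline{C_N}}{p_c^Nc_N}\le N+1.\tag{5}$$

In particular, $\gamma<\gamma^{p_c}\le\gamma+1$ whenever these exponents exist.

*Proof.* The bounds $1\le\kappa(\omega)\le N+1$ in (3) give (4) for the cluster, and the upper bound in (5).

By (2), $\tau(x)\lesssim(1+|x|)^{-\alpha}$. Arranging the points of $A$ as close as possible to a given vertex shows that $\Sigma\lesssim|A|^{2-\alpha/d}$. Lemma 1(a) now gives the lower bound in (5).

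For the backbone, let $n\in\{N+1,N+2\}$ be even. Let $q_n$ count self-avoiding polygons of length $n$ up to translation, so that $q_n^{1/n}\to z$ along even $n$ [1, Section 3.2].

With probability at least $p_c^nM$, a given polygon is open and some vertex $v$ of it is joined to $\mathcal S$ by a path meeting it only at $v$. If any other vertex of the polygon is taken as the origin, the whole polygon lies in the backbone. An $N$-step SAW is an initial part of at most $2d$ such polygons. Translation invariance gives $\overline{C_N^B}\ge p_c^nq_n/(2d)$. Together with $C_N^B\le C_N$, this proves (4). ∎

*Site percolation.* The simulations [3, 4] use site dilution. Let $E$ be the event that $\omega$ would be connected to $\mathcal S$ if all its sites were open. Then

$$\mathbb P(\omega\text{ open},\,0\leftrightarrow\mathcal S)=p_c^{N+1}\mathbb P(E),\qquad 
p_c\,\mathbb P(E)\le\mathbb P(\omega\leftrightarrow\mathcal S)\le\mathbb P(E).$$

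So (3) holds up to a factor in $[p_c,1]$. Consequently (4), which does not use (2), and Theorems 2 and 3 below also hold for sites.

The identity $z^{p_c}=p_cz$ suggested in [3] is therefore exact, and the bound inferred in [4] does not hold for the true average. Conditioning on another increasing event, such as wrapping, cannot restore that bound: Harris' inequality still gives $\overline{C_N}\ge p_c^Nc_N$.

In the plane, (3) and Lemma 1(c) determine the average up to constants. Write $r(\omega)=\max_i|\omega_i|$.

**Theorem 2.** For $d=2$,
$$\overline{C_N}\asymp p_c^Nc_N\left\langle\frac1{\pi(r(\omega))}\right\rangle .$$

The proof uses only RSW, so it also applies to triangular site percolation and honeycomb bond percolation [13].

On the honeycomb lattice, the preprint [14] proves that the diameter of a uniform SAW lies in $[N^{3/4-\varepsilon},N^{3/4+\varepsilon}]$, except with probability $O(N^{-k})$, for all $\varepsilon,k>0$. Since $\kappa(\omega)\le N+1$ and $\pi(2r)\asymp\pi(r)$, it follows there that

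$$\overline{C_N}=p_c^Nc_N\,\frac{N^{o(1)}}{\pi(N^{3/4})}.$$

For a general scaling relation we need hypotheses on the two pure problems.

- **(P)** For some $\lambda\in(0,2]$, $\pi(r)=r^{-\lambda+o(1)}$ and $\kappa(\Lambda_r)\le r^{\lambda+o(1)}$.
- **(S)** We have $\langle r(\omega)^2\rangle\le N^{2\nu+o(1)}$. Uniformly in $r\ge1$, the mean number of pairs $(i,j)$ with $|\omega_i-\omega_j|\le r$ is at most $N^{1+o(1)}r^{1/\nu}$.

Hypothesis (S) says that the pure SAW has fractal dimension $1/\nu$. Hypothesis (P) is a form of hyperscaling, expected for $d\le5$ with $\lambda=d-d_F$. Its second part is a quasi-multiplicativity estimate, which in the plane follows from the first part by Lemma 1(c). Related estimates in $d=3$, including capacity bounds, are announced in [15]; we do not use them.

**Theorem 3.** Under (P) and (S),

$$\overline{C_N}=p_c^Nc_N\,N^{\min(1,\nu\lambda)+o(1)}.$$

Thus $\gamma^{p_c}=\gamma+\min(1,\nu\lambda)$ whenever $\gamma$ exists.

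*Proof.* We have $\kappa(\omega)\le\min\{N+1,\kappa(\Lambda_{r(\omega)})\}$. Since $r(\omega)\le N$, (P) and Jensen's inequality give

$$\langle\kappa(\Lambda_{r(\omega)})\rangle\le N^{o(1)}\langle r(\omega)^2\rangle^{\lambda/2}\le N^{\nu\lambda+o(1)}.$$

Conversely, Lemma 1(b) and (P) give $g(x)\le|x|^{-\lambda+o(1)}$. Grouping pairs by dyadic distance and using (S),

$$\Big\langle\sum_{i,j}g(\omega_i-\omega_j)\Big\rangle\le N^{1+o(1)}\sum_{1\le2^k\le2N}2^{-k\lambda}\min(2^{k/\nu},N)\le N^{2-\min(1,\nu\lambda)+o(1)}.$$

Lemma 1(b) and Jensen's inequality give $\langle\kappa(\omega)\rangle\ge N^{\min(1,\nu\lambda)-o(1)}$. Now apply (3). ∎

If $2\nu\lambda\le1$, as the known values indicate for $d=2,3,4$, the lower bound does not need quasi-multiplicativity. Indeed, $\tau(x)\le\pi(\lfloor|x|/2\rfloor)^2$, so the same dyadic sum gives $\langle\Sigma\rangle\le N^{2-2\nu\lambda+o(1)}$. Lemma 1(a) then applies.

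In high dimensions no hypotheses are needed.

**Theorem 4.** For $d\ge11$, $\overline{C_N}\asymp N(p_cz)^N$. For all sufficiently large $d$, $\overline{C_N^B}\asymp(p_cz)^N$.

*Proof.* Let $c_n(x)$ count the $n$-step SAWs from $0$ to $x$, and put $G(x)=\sum_nc_n(x)z^{-n}$. For $d\ge5$, the ratio $c_N/z^N$ has a finite positive limit and $0\le\hat G(k)\lesssim|k|^{-2}$ [16]. For $d\ge11$, also $0\le\hat\tau(k)\lesssim|k|^{-2}$ [9]. Both transforms therefore belong to $L^3$ of the torus, on which we use normalized measure.

Cut the walk at times $i$ and $j$, and drop mutual avoidance between the three pieces. This gives

$$\Big\langle\sum_{i,j}(\tau*\tau)(\omega_i-\omega_j)\Big\rangle\lesssim N\sum_xG(x)(\tau*\tau)(x)\le N\|\hat G\|_3\|\hat\tau\|_3^2\lesssim N.$$

Lemma 1(b) and Jensen's inequality yield $\langle\kappa(\omega)\rangle\gtrsim N$, matching the upper bound in (5). The backbone is treated in Appendix A. ∎

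The high-dimensional value 1 stated in [3] is thus correct for the backbone but not for the cluster. Table 1 compares the results with earlier estimates.

**Table 1.** The entropic exponent at $p_c$. Entries marked † are conditional on (P), (S) and published values of the pure exponents.

| | $d=2$ | $d=3$ | $d=4$ | $d=5$ | large $d$ |
|---|---|---|---|---|---|
| Enumeration, backbone [17] | 1.34(5) | 1.29(5) | | | |
| Monte Carlo, backbone [3] | 1.350(8) | 1.269(8) | 1.250(8) | | |
| Enumeration, cluster [4] | | >1.9(1) | | | |
| This work, cluster | 91/64† | 1.4373(1)† | 1.4777(4)† | 1.7370(7)† | 2 |
| This work, backbone | | | | | 1 |

For $d=2$ we inserted $\gamma=43/32$ and $\nu=3/4$ [18], and $\lambda=5/48$ [19]. For $d=3$ we used $\gamma=1.156953(1)$ and $\nu=0.587597(7)$ [20], and $d_F=2.52293(10)$ [21]. For $d=4,5$ we used $\gamma=1$, $\nu=1/2$, and $d_F=3.0446(7),\,3.5260(14)$ [22].

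## 4. The number of walks on a single cluster

### 4.1. The method

We show that every long walk must cross many small plaquettes, each of which independently offers one route or two. Fix a large $N$ and put

$$R=\lfloor N^{1/d}/4\rfloor,\qquad r=\lfloor R^{\alpha/(2d)}\rfloor,\qquad \ell=\lfloor r^{1/2}\rfloor,\qquad k=\lfloor r^{\alpha/4}\rfloor.$$

Erase all sinks in $\Lambda_{2N}$, and let $Q$ be the resulting product measure conditioned on $\mathcal A=\{0\leftrightarrow\mathcal S\}$. The total variation distance between $Q$ and $\mathbb P_h$ vanishes as $h\to0$. We take $h$ small enough that $\mathcal A$ has probability at least $M/2$ before conditioning.

An open bond is *pivotal* if closing it destroys $\mathcal A$. Its *near side* is the cluster of $0$ after it is closed. The first lemma is Menshikov's argument [7, Section 5.2], adapted to sinks.

**Lemma 2.** With $Q$-probability at least $1-k\pi(\ell)$, the box $\Lambda_{k\ell}$ contains at least $k$ pivotal bonds.

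*Proof.* Order the pivotal bonds away from $0$. Let $v_i$ be the far endpoint of the $i$th, and put $v_0=0$. Suppose that $i<k$ and $v_i\in\Lambda_{i\ell}$. Condition on the $i$th pivotal bond and on its near side, including its open bonds. Outside the near side we have independent percolation conditioned on $v_i\leftrightarrow\mathcal S$.

Suppose the next pivotal bond does not exist, or does not lie in $v_i+\Lambda_\ell$. Menger's theorem then gives two bond-disjoint paths from $v_i$, one to $\mathcal S$ and one to $v_i+\partial\Lambda_\ell$. By BK, this has conditional probability at most $\pi(\ell)$. Sum over $i<k$. ∎

For nonzero $y\in4\mathbb Z^d\cap\Lambda_r$, consider the plaquette with *ends* $y$, $y+e_1+e_2$ and *middle vertices* $y+e_1$, $y+e_2$. Call it a *switch* if:

- its two bonds at $y+e_1$ are open;
- its two bonds at $y+e_2$ are both open (*double*) or both closed (*single*);
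- all other bonds at the middle vertices are closed.

Different switches involve disjoint bonds. Let $\eta^-$ be obtained from the configuration $\eta$ by making every switch single. The event $\mathcal A$ depends only on $\eta^-$ and $\mathcal S$. Given these, the switches are independently double with probability

$$q=\frac{p_c^2}{p_c^2+(1-p_c)^2}.$$

A switch is *essential* if closing its plaquette destroys $\mathcal A$. Equivalently, its bond $\{y,y+e_1\}$ is pivotal in $\eta^-$. Let $W$ be the number of essential switches.

Let $F$ be the event that, in $\eta^-$, every pivotal bond in $\Lambda_{r+1}$ has its near side inside $\Lambda_R$. If $F$ fails, then $0\leftrightarrow\partial\Lambda_R$ and $\Lambda_{r+1}\leftrightarrow\mathcal S$ occur disjointly. Hence

$$Q(F^c)\le2|\Lambda_{r+1}|\,\pi(R)\lesssim R^{-\alpha/2}\lesssim1/k.\tag{6}$$

**Lemma 3.** $Q(W\le\sqrt k)\lesssim k^{-1/2}$.

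*Proof.* We use a local modification in the spirit of [23]. It must insert one essential switch without making many others essential.

Let $E$ be the event that $F$ holds, $W\le\sqrt k$, and $\Lambda_{k\ell}$ contains at least $k$ pivotal bonds. Since $k\pi(\ell)\lesssim1/k$, Lemma 2 and (6) reduce the claim to $Q(E)\lesssim k^{-1/2}$.

Fix $\eta\in E$ and put $L=60d$. Choose a pivotal bond $e$ in $\Lambda_{k\ell}$ at distance more than $2L$ from $0$, and a nearest point $y\in4\mathbb Z^d$. The diamond $D=\{x:\|x-y\|_1\le L\}$ contains $e$, avoids $0$ and lies in $\Lambda_r$. There are $\gtrsim k$ possible centres $y$.

Apply Menger's theorem with the pivotal bonds of $\eta^-$ doubled. It gives two self-avoiding paths $P_1,P_2$ from $0$ to $\mathcal S$, open in $\eta^-$, that share only pivotal bonds of $\eta^-$. Both contain $e$. Let $U$ consist of their first vertices in $D$, and $V$ of their last vertices in $D$.

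Using only bonds not inside $D$, the points of $U$ are joined to $0$ and those of $V$ to $\mathcal S$. No such connection joins $0$ to $V\cup\mathcal S$, since $e$ is pivotal. In particular, $U$ and $V$ are disjoint.

For $d=2$ we also check the planarity condition of Lemma 4 in Appendix B. On $F$, the initial segments of $P_1,P_2$ join the points of $U$ within $\Lambda_R$. The final segments leave $\Lambda_R$, so they can be joined along $\partial\Lambda_{R+1}$. These two connections are disjoint and avoid the interior of $D$.

Replace the bonds inside $D$ by the configuration of Lemma 4, obtaining $\eta'$. It joins $U$ to $V$ only through a switch at $y$. Thus $\eta'\in\mathcal A$, and this switch is essential.

Consider an essential switch of $\eta'$ whose middle vertices lie outside $D$. It is also a switch of $\eta$. The initial and final segments of each $P_i$ can be reconnected inside $D$, so both $P_1$ and $P_2$ must cross this switch. They are open in $\eta^-$, so both use its first route. That route is therefore pivotal in $\eta^-$, and the switch was already essential. Consequently,

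$$W(\eta')\le\sqrt k+O(1).$$

Given $\eta'$, there are thus $O(\sqrt k)$ choices of $y$, and for each only boundedly many choices of $\eta$. The modification changes probabilities by a bounded factor. Counting pairs $(\eta,y)$ with their probabilities gives $kQ(E)\lesssim\sqrt k$. ∎

### 4.2. Results

**Theorem 5.** Let $d\ge2$ and $b=\alpha^2/(64d^2)$. If $X_N$ is any of $\ln C_N$, $\ln C_N^B$ or $\ln C_{2N}-2\ln C_N$, then

$$\limsup_{h\to0}\ \sup_{t\in\mathbb R}\ \mathbb P_h\big(|X_N-t|\le N^b\big)\lesssim N^{-b}.$$

*Proof.* Work under $Q$, on the event $F\cap\{W>\sqrt k\}$. Its complement has probability $O(k^{-1/2})$. All the counts are positive, because there is no sink in $\Lambda_{2N}$.

Consider an essential switch. A SAW from $0$ that fails to cross it, or uses both its middle vertices, has at most $|\Lambda_R|+3\le N$ vertices. Every SAW with at least $N$ steps therefore crosses it using exactly one middle vertex.

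Let $J$ count the double essential switches, and let $\eta^\circ$ be obtained by making them single. Then

$$C_n(\eta)=2^J\,C_n(\eta^\circ),\qquad n\ge N.$$

The same identity holds for $C_n^B$, since doubling an essential switch adds only its second middle vertex to the backbone. In each of the three cases,

$$X_N(\eta)=X_N(\eta^\circ)\pm J\ln2.$$

The pair $(\eta^\circ,\mathcal S)$ determines $F$ and $W$. Given this pair, $J$ is binomial with parameters $W$ and $q$. Each of its values has probability $O(W^{-1/2})=O(k^{-1/4})$. Hence

$$Q(|X_N-t|\le N^b)\lesssim N^bk^{-1/4}+k^{-1/2}.$$

Finally, $k^{1/4}\asymp N^{2b}$. ∎

**Corollary.** For every $d\ge2$:

(i) $\mathbb P^*$-almost surely there is no number $\zeta>0$, even one depending on the cluster, with $\ln C_N=N\ln\zeta+o(N^b)$. In particular, no law $C_N=\zeta^NN^{O(1)}$ holds.

(ii) With $\mathbb P^*$-probability $1-O(N^{-b})$, we have $C_N<e^{-N^b}\,\overline{C_N}$.

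*Proof.* The counts $C_N$ depend on finitely many bonds, so Theorem 5 passes to $\mathbb P^*$. The expansion in (i) would imply $|\ln C_{2N}-2\ln C_N|\le N^b$ for all large $N$. By Fatou's lemma, this has probability zero.

For (ii), take $t=\ln\overline{C_N}$. Markov's inequality bounds the probability that $\ln C_N>t+N^b$ by $e^{-N^b}$. ∎

Part (i) confirms the doubts raised in [4] about the scaling law for typical clusters. Part (ii) shows that a sample of fixed size eventually underestimates the mean by more than any power of $N$.

## 5. Conclusions

The mean and the typical number of SAWs on the incipient cluster behave differently. The mean has connectivity constant exactly $p_cz$, and it differs from $p_c^Nc_N$ by a factor between two positive powers of $N$. In high dimensions its entropic exponent is 2 on the cluster and 1 on the backbone. On a single cluster, there is no entropic exponent in any dimension.

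The low-dimensional values in Table 1 remain conditional on the stated scaling hypotheses. They refer to the full cluster. For the backbone exponent in these dimensions they provide only upper bounds, which the estimates of [3] satisfy. That exponent, and the size exponents of walks on the cluster, are not determined here.

## Appendix A. The backbone in high dimensions

Put $\tau^+=\tau-\delta_0$ and $T=\sup_x(G*G*\tau^+)(x)$. For large $d$, the lace expansion gives $\tau^{*3}(0)=1+O(1/d)$ [24]. It also gives $\|\hat G\|_3=O(1)$ uniformly in $d$, through the infrared bound of [1, Chapter 6].

For $t\ge0$ we have $|t-1|^3\le t^3-3t+2$. Since $\int\hat\tau=1$, it follows that $\|\hat\tau-1\|_3^3\le\tau^{*3}(0)-1$. Thus

$$T\le\|\hat G\|_3^2\,\|\hat\tau-1\|_3=O(d^{-1/3}).$$

Fix $d$ large enough that $T<1$.

*Lower bound.* An open walk $\omega$ lies in the backbone if its tip is joined to $\mathcal S$ by a path avoiding the rest of $\omega$. This event is independent of the bonds of $\omega$. By BK, its probability is at least

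$$M\Big(1-\sum_{i<N}\tau^+(\omega_N-\omega_i)\Big).$$

The average of the sum is at most $\sum_{m=1}^N(c_{N-m}/c_N)\sum_xc_m(x)\tau^+(x)$. By dominated convergence, this tends to $\sum_xG(x)\tau^+(x)\le T$. Hence $\overline{C_N^B}\gtrsim(p_cz)^N$.

*Upper bound.* We use the laces of Brydges and Spencer [25]. Condition on $\omega$ being open, and discard the event that it contains a sink. Let $j$ be the largest index for which $\omega_j$ has an *arm*: an open path to $\mathcal S$ meeting $\omega$ only at $\omega_j$. The case $j=N$ contributes at most $p_c^Nc_N$.

Call $(s,t)$, with $s<t$, an *arc* if an open path joins $\omega_s$ to $\omega_t$ without using bonds or other vertices of $\omega$. Suppose that $\omega_N$ is in the backbone and $j\le i<N$. There are paths from $\omega_N$ to $0$ and to $\mathcal S$ meeting only at $\omega_N$, so one of them avoids $\omega_i$. Its last visit to $\omega$ has index less than $i$. Two of its successive visits therefore give an arc with $s<i<t$.

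Cover $\{j,\dots,N-1\}$ by the smallest possible number $n$ of such open intervals. If $n=1$, then $s_1<j<t_1=N$. Otherwise, minimality gives

$$s_1<j\le s_2<t_1\le s_3<t_2\le\dots\le s_n<t_{n-1}<t_n=N.$$

The paths realizing these arcs are bond-disjoint, since two that met off $\omega$ could be replaced by one arc. They are also bond-disjoint from the arm, by maximality of $j$. BK bounds their joint probability with the arm by $M\prod_a\tau^+(\omega_{t_a}-\omega_{s_a})$.

Now sum over $\omega$ and the marked times, dropping avoidance between the pieces. Use $c_{s_1}\lesssim z^{s_1}$ for the initial piece. This gives

$$\overline{C_N^B}\lesssim(p_cz)^N\Big(1+\sum_{n\ge1}D_n\Big),$$

where $D_1=(G*G*\tau^+)(0)\le T$. For $n\ge2$, put $K=G*\tau^+$ and $u_a=\omega_{t_a}-\omega_{s_{a+1}}$. Then

$$D_n=\sum_{u_1,\dots,u_{n-1}}(G*K)(u_1)\,G(u_1)\Big[\prod_{a=1}^{n-2}K(u_a+u_{a+1})\,G(u_{a+1})\Big]K(u_{n-1}).$$

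Bound the first factor by $T$. Then sum over $u_1,u_2,\dots$ in turn, using $\sum_uG(u)K(u+v)\le T$. We obtain $D_n\le T^n$, which completes the proof of Theorem 4. ∎

## Appendix B. Inserting a switch

**Lemma 4.** Let $L=60d$, and let $U,V$ be disjoint nonempty subsets of the sphere $\|x\|_1=L$, each with at most two points. If $d=2$, assume that they lie on two disjoint lattice paths avoiding $\{\|x\|_1<L\}$.

Then the bonds inside $\{\|x\|_1\le L\}$ can be chosen so that the plaquette at $0$ is a switch and the other open bonds form two vertex-disjoint connected graphs. One contains $U$ and one end of the switch, and the other contains $V$ and the other end. They contain no further points of the sphere.

*Proof.* First we find disjoint straight inward segments of eight steps from the points of $U\cup V$. Join two points if their maximum-norm distance is at most 16. Each resulting group has diameter at most 48. Some coordinate therefore has a common sign and absolute value at least 12 throughout the group. Move the group inward along that coordinate. Segments within a group are disjoint, and different groups are too far apart to meet.

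Next let $Z=\{\pm4e_1,\pm4e_2\}$. Consider the graph induced by $U\cup V\cup Z$ and $\{\|x\|_1<L\}\setminus\Lambda_4$. It contains:

- the disjoint inward segments;
- four disjoint outward axial rays from $Z$;
- four disjoint connected shells $\{L-2i\le\|x\|_1\le L-2i+1\}$, $1\le i\le4$.

Every segment and every ray meets every shell. Deleting fewer than $|U\cup V|$ vertices leaves a segment, a shell and a ray intact. By Menger's theorem, there are vertex-disjoint paths from all points of $U\cup V$ to $Z$. Stop them on first reaching $Z$, open them, and call their endpoint sets $U',V'$.

For $d\ge3$, let $H_\pm$ be the grid $[-4,4]^2$ in the first two coordinates, translated by $\pm e_3$, and open both grids. Join $U'$ and $0$ to $H_+$ by single bonds. Join $V'$ and $e_1+e_2$ to $H_-$ in the same way.

For $d=2$, the hypothesis and the Jordan curve theorem show that $U'$ and $V'$ do not alternate on $\partial\Lambda_4$. Open disjoint arcs of this cycle containing them. Join one point of each set radially to $\partial\Lambda_2$. Join the ends of the switch horizontally to $(-2,0)$ and $(2,1)$. On the cycle $\partial\Lambda_2$, the two incoming points can be joined to these two points, in some order, by disjoint arcs.

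In both cases, open the first route of the switch and close all remaining bonds. ∎
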